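\documentclass[11pt]{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\conv}{\operatorname{conv}}

\title[Many Facets from Powers of Two]
{A Short Proof of the Log-Free Lower Bound for the Number of Facets of $0/1$-Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $g(n)$ for the maximum facet count among $0/1$-polytopes of dimension
$n$. We give a short, self-contained proof of Friedland's bound
$g(n)\ge(cn)^{n/2}$, in the explicit form
$$
g(n)\ge\lfloor(n-1)/2\rfloor!\ge(n/11)^{n/2}\quad(n\ge1).
$$
The polytope is the convex hull of the $0/1$ solutions of a single
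inequality. A triangular matrix exhibits one facet, and permuting coordinates
produces the required number. The construction simplifies that of Castillo
and Ferroni, whose arithmetic input is replaced by the identity
$1+1+2+\dots+2^{k-1}=2^k$. A variant, also short, recovers and slightly
improves their almost factorial bound.
\end{abstract}

\maketitle

\section{Introduction}

A $0/1$-polytope is the convex hull of a subset of $\{0,1\}^n$. Writing
$f_{n-1}$ for the number of facets, put
$$
g(n):=\max\{f_{n-1}(P):P\subset\R^n\text{ is a $0/1$-polytope of dimension }n\}.
$$
Fukuda and Ziegler asked how fast this function grows; see \cite{Ziegler}.
For large $n$ it is at most $30(n-2)!$, by a theorem of Fleiner, Kaibel, and
Rote \cite{FKR}. In the other direction, random polytopes led B\'ar\'any and
P\'or \cite{BP} to the lower bound $(cn/\log n)^{n/4}$, with $c>0$ absolute.
Gatzouras, Giannopoulos, and Markoulakis \cite{GGM05,GGM07} raised it to
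$(cn/\log n)^{n/2}$, and Friedland \cite{Friedland} reached
\begin{align}\label{eq:friedland}
g(n)\ge(cn)^{n/2}\quad(n\ge n_0).
\end{align}
Brazitikos and Pafis \cite{BrP} gave a second probabilistic proof of
\eqref{eq:friedland}, which applies to a wide class of product measures.
The simplest earlier proof that we know of is the explicit construction of
Castillo and Ferroni \cite{CF26}, which gives the much stronger estimate
\begin{align}\label{eq:CF}
g(n)\ge(n-\lceil2\log_2n\rceil-1)!\quad(n\ge10).
\end{align}
We simplify their construction and obtain \eqref{eq:friedland} with $c=1/11$
and $n_0=1$.

\begin{theorem}\label{thm:main}
For every $n\ge1$,
$$
g(n)\ge\left\lfloor\frac{n-1}2\right\rfloor!\ge\left(\frac n{11}\right)^{n/2}.
$$
\end{theorem}

The simplification extends to the almost factorial range. A variant of the
proof gains a factor of order $n$ over \eqref{eq:CF}.

\begin{theorem}\label{thm:factorial}
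For every $n\ge16$, one has $g(n)\ge(n-\lceil2\log_2n\rceil)!$.
\end{theorem}

\subsection*{Proof strategy}

Lift each vertex of the $m$-cube that has $k$ ones to a height $h_k$. If the
sequence $h_k$ is strictly convex, the lifted cube has $m!$ upper facets, one
for each ordering of the coordinates; this goes back to the work of Edmonds
and Lov\'asz on submodular functions \cite{Edmonds,Lovasz}. Castillo and
Ferroni had the idea of storing the height as a weighted sum of extra $0/1$
coordinates. They also store certain heights in two ways, so that these $m!$
faces remain facets in the larger space. We take both ideas from
\cite{CF26}.

In \cite{CF26} the heights are the triangular numbers, and the weights form
a greedily defined sequence of ``super triangular'' numbers. The proof shows
by induction that every height is a sum of weights, estimates the growth of
the weights, selects suitable representations, computes a rank in two
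stages, and takes pyramids to reach every dimension.

Here both the heights and the weights are powers of two. Each height $2^k$
is then a single binary digit, and it is also one plus the sum of all lower
digits. No representation lemma or growth estimate is needed. These two
descriptions give $n$ points on one supporting hyperplane, and the points
are the rows of a triangular matrix, in every dimension $n$.

Section~\ref{sec:polytope} defines the polytope.
Section~\ref{sec:main-proof} derives Theorem~\ref{thm:main} from the
existence of one facet, and Section~\ref{sec:facet} exhibits that facet.
Theorem~\ref{thm:factorial} is proved separately in
Appendix~\ref{sec:factorial}. Neither proof uses any of the results cited
above.

\section{Binary values and the polytope}\label{sec:polytope}

For a vector $v=(v_1,\dots,v_r)$, put
$$
|v|:=\sum_{i=1}^rv_i,\quad \beta(v):=\sum_{i=1}^r2^{i-1}v_i.
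$$
Let $e_k$ be the $k$th unit vector and let $u_k:=e_1+\dots+e_k$, with
$u_0:=0$; their length will be clear from the context. Then
\begin{align}\label{eq:carry}
\beta(u_k)+1=2^k=\beta(e_{k+1}).
\end{align}
Fix $n\ge1$ and set $m:=\lfloor(n-1)/2\rfloor$ and $p:=\lfloor n/2\rfloor$,
so that $n=m+p+1$ and $m\le p\le m+1$. Write the points of $\R^n$ as
$(x,y,z)\in\R^m\times\R^p\times\R$, and define
\begin{align}\label{eq:polytope}
V:=\{(x,y,z)\in\{0,1\}^n:\beta(y)+z\le2^{|x|}\},\quad P:=\conv V.
\end{align}

\section{The proof reduced to one facet}\label{sec:main-proof}

\begin{proposition}[Triangular facet]\label{prop:facet}
The polytope $P$ has dimension $n$, and one of its facets is defined by
\begin{align}\label{eq:facet}
\beta(y)+z-\beta(x)\le1.
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Permuting $x_1,\dots,x_m$ preserves $V$, and hence sends facets of $P$ to
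facets. These variables have distinct coefficients in \eqref{eq:facet}, so
we obtain $m!$ different facet inequalities. All have right-hand side $1$,
so their hyperplanes are different too. Thus $g(n)\ge m!$.

The bound $m!\ge(n/11)^{n/2}$ is trivial for $n\le11$. For $n>11$, put
$k:=m+1\ge n/2$. From $k!\ge(k/e)^k$, $k\le2^k$, and $4e<11$ we get
\[
m!=\frac{k!}k\ge\left(\frac k{2e}\right)^k\ge\left(\frac n{11}\right)^{n/2}.
\qedhere
\]
\end{proof}

\section{The triangular facet}\label{sec:facet}

\begin{proof}[Proof of Proposition~\ref{prop:facet}]
A binary number with $k$ ones is at least $2^k-1$. Hence
$\beta(y)+z\le2^{|x|}\le\beta(x)+1$ on $V$, and \eqref{eq:facet} holds on
$P$. By \eqref{eq:carry}, the $n$ points
$$
w_{2k+1}:=(u_k,u_k,1)\quad(0\le k\le m),\qquad
w_{2k+2}:=(u_k,e_{k+1},0)\quad(0\le k<p)
$$
lie in $V$ and satisfy \eqref{eq:facet} with equality. List the coordinates
in the order $z,y_1,x_1,y_2,x_2,\dots$. Then the last nonzero entry of $w_j$
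is in position $j$, so $w_1,\dots,w_n$ are linearly independent. Since also
$0\in V$, the polytope has dimension $n$, and the face defined by
\eqref{eq:facet} has dimension $n-1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. As an illustration, here
are the points for $n=6$, with the coefficients of \eqref{eq:facet} in the
last row:
$$
\begin{array}{c|rrrrrr}
 &z&y_1&x_1&y_2&x_2&y_3\\ \hline
w_1&1&0&0&0&0&0\\
w_2&0&1&0&0&0&0\\
w_3&1&1&1&0&0&0\\
w_4&0&0&1&1&0&0\\
w_5&1&1&1&1&1&0\\
w_6&0&0&1&0&1&1\\ \hline
 &1&1&-1&2&-2&4
\end{array}
$$

\appendix
\section{The almost factorial bound}\label{sec:factorial}

To shorten the block $y$, we use a convex sequence of heights that first
descends through the powers of two and then grows only quadratically, like
the heights in \cite{CF26}.

\begin{proof}[Proof of Theorem~\ref{thm:factorial}]
This time let $p:=\lceil2\log_2n\rceil-1$ and $m:=n-p-1$. Since $n\ge16$, we
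have $2p<4\log_2n\le n$, so $p\le m$. Put
$$
h_k:=2^{p-1-k}\quad(0\le k<p),\qquad
h_k:=1+\binom{k-p+1}2\quad(p\le k\le m).
$$
These integers satisfy $1\le h_k\le2^p$, because
$1+\binom n2\le n^2/2\le2^p$. The differences $d_k:=h_k-h_{k-1}$, for
$1\le k\le m$, form the strictly increasing sequence
$$
d=(-2^{p-2},\dots,-4,-2,-1,0,1,2,3,\dots,m-p).
$$
Define $P$ as in \eqref{eq:polytope}, with $h_{|x|}$ in place of $2^{|x|}$.
For $x\in\{0,1\}^m$ we have
$h_{|x|}-h_0=d_1+\dots+d_{|x|}\le\ip dx$, so
\begin{align}\label{eq:facet-two}
\beta(y)+z-\ip dx\le h_0
\end{align}
holds on $P$. Equality holds on the set $T\subset P$ of all $0/1$ points
$(u_k,y,z)$ with $0\le k\le m$ and $\beta(y)+z=h_k$. Every such $k$ occurs
in $T$: take $z=1$ and let $y$ be the binary expansion of $h_k-1$.

To see that $T$ spans $\R^n$, suppose that the linear form
$\ip ax+\ip by+cz$ vanishes on $T$. For $0\le j<p$ and $k=p-1-j$, both
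$(u_k,u_j,1)$ and $(u_k,e_{j+1},0)$ lie in $T$, by \eqref{eq:carry}. Hence
$b_{j+1}=c+b_1+\dots+b_j$, and therefore $b_{j+1}=2^jc$. The form is thus
$\ip ax+c(\beta(y)+z)$, and evaluating it on $T$ gives
$$
a_1+\dots+a_k+ch_k=0\quad(0\le k\le m).
$$
The case $k=0$ gives $c=0$, so $b=0$, and the other cases give $a=0$.

Since $0\in P$, it follows that $\dim P=n$ and that \eqref{eq:facet-two}
defines a facet. The $d_k$ are distinct and $h_0\ne0$, so permuting
$x_1,\dots,x_m$ yields $m!=(n-\lceil2\log_2n\rceil)!$ different facets.
\end{proof}

\end{document}
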